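\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand\fR{\mathbf{R}}
\newcommand\bM{\mathbb{M}}
\newcommand\bW{\mathbb{W}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\av[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Parabolic equations of H\"ormander type]{An $L_q(L_p)$-theory for parabolic equations of H\"ormander type with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_0,\dots,X_m$ be smooth vector fields on a closed manifold which satisfy the parabolic H\"ormander condition. The step is arbitrary, and the drift $X_0$ may be needed in the brackets. We consider the equation, or system,
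$$
u_t=a^{ij}(t,x)X_iX_ju+X_0u-\lambda u+f
$$
with coefficients that are only measurable in $t$ and have small mean oscillation in $x$. For all $p,q\in(1,\infty)$ and large $\lambda$ we prove unique solvability and the estimate
$$
\|u_t-X_0u\|_{L_q(\fR,L_p)}+\|X_iX_ju\|_{L_q(\fR,L_p)}+\lambda\|u\|_{L_q(\fR,L_p)}\le N\|f\|_{L_q(\fR,L_p)}.
$$
Thus the Rothschild--Stein estimates require no regularity of the coefficients in time. We also obtain Schauder estimates, local estimates in $\fR^d$, and global estimates on Carnot groups.
\end{abstract}

\maketitle

\section{Introduction}

The Sobolev theory of uniformly parabolic equations needs no regularity of the leading coefficients in the time variable; see \cite{Kr01,Kr07,DK}. This is what makes it applicable to equations with random or controlled coefficients. For degenerate equations built on H\"ormander vector fields \cite{Ho}, the sharp $L_p$-estimates are due to Rothschild and Stein \cite{RS}. Their known extensions to rough coefficients ask for regularity in time as well as in space, unless the vector fields have a special structure.

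Here we remove this restriction for arbitrary H\"ormander vector fields. The equation is
\begin{equation}\label{eq}
u_t=a^{ij}(t,x)X_iX_ju+X_0u-\lambda u+f,\qquad (t,x)\in\fR\times M,
\end{equation}
where $M$ is a closed manifold, $i$ and $j$ run from $1$ to $m$, and $Y:=\partial_t-X_0$, $X_1,\dots,X_m$ are bracket generating. The unknown takes values in $\fR^\ell$, and the $a^{ij}$ are real $\ell\times\ell$ matrices such that, for some $\kappa\in(0,1]$,
\begin{equation}\label{ell}
(a^{ij}\xi_j,\xi_i)\ge\kappa\sum_i|\xi_i|^2\quad\forall\,\xi_1,\dots,\xi_m\in\fR^\ell,\qquad |a^{ij}|\le\kappa^{-1}.
\end{equation}
No symmetry is assumed. We show that $X_iX_ju$ belongs to the same space $L_q(\fR,L_p)$ as $f$ if $a$ is measurable in $t$ and VMO in $x$. If $a$ and $f$ are H\"older continuous in $x$ alone, then $X_iX_ju$ is H\"older continuous in both variables.

The method comes from the work of I.~Kim, K.-H.~Kim and S.~Lim \cite{KKL} on pseudo-differential equations, which builds on \cite{Kr01}. When $a=a(t)$, one treats
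$$
\cG:f\mapsto (X_iX_ju)_{i,j}
$$
as a singular integral in space-time. One proves an $L_2$-bound, and checks H\"ormander's integral condition for the kernel in a geometry fitted to the operator. Roughness in time does no harm to the kernel, because its regularity in the two time variables is supplied by the forward and backward equations.

In \cite{KKL} both steps rest on an explicit Fourier formula, and the $L_2$-bound is a consequence of Plancherel's theorem. For \eqref{eq} the $L_2$-bound is the main difficulty. The operators $a^{ij}(t)X_iX_j$ at different times do not commute. They also fail to commute with $\sum X_i^2$, so the commutation hypothesis of the abstract theory in \cite{GV} is not available. The energy inequality controls only $X_iu$, and differentiating the equation along $X_k$ produces terms $[X_k,X_i]X_ju$ of the same homogeneity as the principal term.

We replace Plancherel's theorem by almost orthogonality. Let $U(t,s)$ be the evolution family of the equation and $X^\alpha$ a product of $|\alpha|$ of the fields $X_1,\dots,X_m$. From a subelliptic estimate in the space variables and from scaling we derive
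\begin{equation}\label{intro}
\|X^\alpha U(t,s)(X^\beta)^*\|_{L_2\to L_2}\le N(t-s)^{-(|\alpha|+|\beta|)/2}.
\end{equation}
Then we split $\cG$ according to the dyadic size of $t-s$. By \eqref{intro} and Duhamel's formula, the pieces satisfy the hypotheses of the Cotlar--Stein lemma. At no point is $a$ differentiated.

The closest earlier results fall into three groups. For general H\"ormander vector fields, Bramanti and Brandolini \cite{BB00,BB07} proved $L_p$ and Schauder estimates, and Bramanti and Zhu \cite{BZ} included a drift. Global estimates for homogeneous vector fields are in \cite{BiB3}. In these papers the coefficients are VMO, or H\"older continuous, in all variables including time.

Coefficients measurable in time have been handled for operators of Kolmogorov type. There the diffusion fields are coordinate derivatives and the model equation has an explicit Gaussian fundamental solution. See Menozzi \cite{Me}, Dong and Yastrzhembskiy \cite{DY}, and Biagi and Bramanti \cite{BiB1,BiB2}.

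For noncommuting fields with measurable dependence on time, hypoellipticity in $x$ is known. Krylov \cite{Kr14} proved it when the diffusion fields alone are bracket generating. Bramanti \cite{Br} studied $\partial_t-a^{ij}(t)X_iX_j$ on Carnot groups and obtained local estimates, with a loss of derivatives, in Sobolev spaces of right invariant fields. As far as we know, the sharp estimate of $X_iX_ju$ was open already for this operator on a general Carnot group, with $\ell=1$ and $p=q=2$.

Section 2 contains the statements and some examples. In Section 3 we describe the geometry and list the results quoted from harmonic analysis. Section 4 is devoted to \eqref{intro}, and the theorems are proved in Sections 5 and 6.

We use the following notation. Repeated indices $i,j$ are summed from $1$ to $m$. For a word $\alpha=(i_1,\dots,i_k)$ in $\{1,\dots,m\}$ we set $X^\alpha=X_{i_1}\cdots X_{i_k}$ and $|\alpha|=k$. Also $Xu=(X_iu)_i$ and $X^2u=(X_iX_ju)_{i,j}$. A star denotes the formal $L_2$-adjoint; thus $V^*=-V-\operatorname{div}V$ for a vector field $V$. The mean of $g$ over $B$ is $(g)_B$, and $\av{g}{\sigma,B}:=(|g|^\sigma)_B^{1/\sigma}$. By $\cC$ we denote the class of functions whose $x$-derivatives of every order $k\ge0$ are locally Lipschitz in $(t,x)$. The Muckenhoupt constant of a weight $w$ on $\fR$ is $[w]_{A_q}$. All constants may depend on the manifold, the vector fields, $\ell$ and $\kappa$ without further mention.

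\section{Main results}

Let $M$ be a compact connected Riemannian manifold of dimension $d$ without boundary, and let $X_0,\dots,X_m$ be smooth real vector fields on $M$. We equip $\cM:=\fR\times M$ with the product measure and write $z=(t,x)$ for its points.

Give $Y$ the degree $2$ and $X_1,\dots,X_m$ the degree $1$, and let degrees add under brackets. Fix an integer $s_0\ge2$. Put $Z_0=Y$, and let $Z_1,\dots,Z_n$ list the fields
$$
[V_1,[V_2,\dots,[V_k,X_i]\dots]],\qquad k\ge0,\quad 1\le i\le m,\quad V_1,\dots,V_k\in\{Y,X_1,\dots,X_m\},
$$
of degree at most $s_0$. These are vector fields on $M$. The degree of $Z_j$ is denoted by $d_j$. The next assumption, which is the parabolic H\"ormander condition, is in force throughout.

\begin{assumption}\label{as H}
The fields $Z_1,\dots,Z_n$ span the tangent space of $M$ at every point.
\end{assumption}

Let $\rho(z,z')$ be the infimum of all $r>0$ for which $z$ and $z'$ are joined by an absolutely continuous curve $\gamma:[0,1]\to\cM$ with
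\begin{equation}\label{path}
\dot\gamma=\sum_{j=0}^nc_jZ_j(\gamma),\qquad |c_j|\le r^{d_j}\quad\text{a.e.}
\end{equation}
This is the metric of \cite{NSW}. Its open balls are denoted by $B_r(z)$, and $cB_r(z):=B_{cr}(z)$.

We begin with coefficients independent of $x$. In this case, for $f\in C_0^\infty(\cM)$, equation \eqref{eq} has a unique solution $\cR f\in\cC$ which vanishes for large negative $t$ (see Section 4). We set $\cG f:=X^2\cR f$.

\begin{thm}\label{thm 1}
Let $a=a(t)$ be measurable and satisfy \eqref{ell}. There is $\lambda_1$ such that, for $\lambda\ge\lambda_1$ and $p\in(1,\infty)$, the operator $\cG$ extends to a bounded operator on $L_p(\cM)$ with norm at most $N(p,\lambda)$. Moreover,
$$
\tau\,|\{|\cG f|>\tau\}|\le N(\lambda)\|f\|_{L_1(\cM)},\qquad \tau>0,\quad f\in C_0^\infty(\cM).
$$
\end{thm}

For coefficients depending on $x$ we use the analogue of the VMO$_x$ condition of \cite{Kr07}.

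\begin{assumption}[$\delta$]\label{as V}
The function $a$ is measurable and satisfies \eqref{ell}. There is $R_0\in(0,1]$ such that for each ball $B$ of radius at most $R_0$ one can find a measurable $\bar a=\bar a(t)$ satisfying \eqref{ell} with $(|a-\bar a|)_B\le\delta$.
\end{assumption}

This holds for every $\delta>0$ if, for instance, $a$ is continuous in $x$ uniformly in $(t,x)$.

For a weight $w$ on $\fR$ let $L_{q,w}(\fR,L_p)$ be the space with the norm
$$
\|f\|_{q,p,w}:=\Big(\int_\fR\|f(t,\cdot)\|_{L_p(M)}^q\,w(t)\,dt\Big)^{1/q}.
$$
Let $\bW_{q,p,w}$ be the Banach space of all $u$ such that $u$ and the distributions $Xu$, $X^2u$, $Yu$ belong to $L_{q,w}(\fR,L_p)$. The following is our principal result.

\begin{thm}\label{thm 2}
Let $p,q\in(1,\infty)$ and $[w]_{A_q}\le K$. There is $\delta=\delta(p,q,K)>0$ such that under Assumption \ref{as V} $(\delta)$ the following holds, with $\lambda_0$ and $N$ depending only on $p,q,K,R_0$. For every $\lambda\ge\lambda_0$ and $f\in L_{q,w}(\fR,L_p)$, equation \eqref{eq} has a unique solution $u\in\bW_{q,p,w}$, and
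\begin{equation}\label{main}
\|Yu\|_{q,p,w}+\|X^2u\|_{q,p,w}+\sqrt\lambda\,\|Xu\|_{q,p,w}+\lambda\|u\|_{q,p,w}\le N\|f\|_{q,p,w}.
\end{equation}
\end{thm}

Terms $b^iX_iu+cu$ with bounded measurable coefficients can be added to \eqref{eq}, since \eqref{main} absorbs them for large $\lambda$.

For $\theta\in(0,1)$ put
$$
[g]_\theta:=\sup_{z\ne z'}\frac{|g(z)-g(z')|}{\rho(z,z')^\theta},
$$
and let $[g]'_\theta$ be the same supremum over pairs with equal time coordinates. Fix $\nu$ such that $|B_r(z)|\ge N^{-1}r^\nu$ for $r\le1$; it exists by the doubling property recalled in Section 3.

\begin{thm}\label{thm 3}
Let $a$ be measurable, satisfy \eqref{ell}, and have $[a]'_\theta<\infty$. Then Assumption \ref{as V} holds for every $\delta$. Let $p=q>\max(2,\nu/\theta)$, $w=1$, $\lambda\ge\lambda_0$, and let $f\in L_p(\cM)$ have $[f]'_\theta<\infty$. Then for the solution in Theorem \ref{thm 2}, $X^2u$ has a continuous version and
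$$
\sup|X^2u|+[X^2u]_\theta\le N\big([f]'_\theta+\|f\|_{L_p(\cM)}\big),\qquad N=N(p,\theta,\lambda,[a]'_\theta).
$$
\end{thm}

Compactness of $M$ is not essential for the a priori estimate. In the next statement $\rho$ and the norms are defined as above, with $O$ and Lebesgue measure in place of $M$ and its volume.

\begin{cor}\label{cor}
Let $X_0,\dots,X_m$ be smooth and satisfy Assumption \ref{as H} in a domain $O\subset\fR^d$. Let $p,q\in(1,\infty)$ and $[w]_{A_q}\le K$. In each of the following cases there are $\delta$, $\lambda_0$, $N$ as in Theorem \ref{thm 2} such that, under Assumption \ref{as V} $(\delta)$, estimate \eqref{main} holds for $\lambda\ge\lambda_0$, with $f$ defined by \eqref{eq}.

(i) $u\in C_0^\infty(\fR\times\Omega)$, where $\Omega\Subset O$ is fixed. The constants also depend on $\Omega$.

(ii) $O=\fR^d$, $u\in C_0^\infty(\fR^{d+1})$, and $\fR^{d+1}$ has a Lie group structure for which $t$ is additive and $Y,X_1,\dots,X_m$ and Lebesgue measure are left invariant.

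(iii) $O=\fR^d$, $u\in C_0^\infty(\fR^{d+1})$, $a=a(t)$, and there are dilations
$$
\Theta_rx=(r^{e_1}x^1,\dots,r^{e_d}x^d),\qquad e_k>0,
$$
for which $X_1,\dots,X_m$ are homogeneous of degree $1$ and $X_0$ of degree $2$. In this case $\lambda_0=0$.
\end{cor}

\begin{example}
Let $X_1,\dots,X_m$ be the generators of a Carnot group of any step and let $X_0=0$. Then (ii) and (iii) apply. In particular, for the operator studied in \cite{Br},
$$
\|u_t\|_{L_q(\fR,L_p)}+\|X^2u\|_{L_q(\fR,L_p)}\le N\|u_t-a^{ij}(t)X_iX_ju\|_{L_q(\fR,L_p)}.
$$
By (iii) the same is true for the Grushin fields $X_1=\partial_{x^1}$, $X_2=(x^1)^k\partial_{x^2}$.
\end{example}

\begin{example}
On the three-dimensional torus take $X_1=\partial_\vartheta$ and $X_0=\cos\vartheta\,\partial_{x^1}+\sin\vartheta\,\partial_{x^2}$. Then \eqref{eq} describes particles which move with unit speed in a diffusing direction. The fields $X_1$, $[X_1,Y]$, $[X_1,[X_1,Y]]$ span the tangent space, so Theorems \ref{thm 2} and \ref{thm 3} apply. Here the drift is nonlinear and is needed in the brackets.
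\end{example}

\section{Balls and filtration of partitions}

The metric $\rho$ induces the usual topology and is invariant under time translations. The slices $\{t\}\times M$ have a finite diameter $D_0$, and following the flow of $Y$ we see that
\begin{equation}\label{time}
|t-t'|^{1/2}\le\rho\big((t,x),(t',x')\big)\le|t-t'|^{1/2}+D_0.
\end{equation}
By the Jacobi identity and Assumption \ref{as H}, $[Z_j,Z_k]$ is a combination with smooth coefficients of the $Z_l$ with $d_l\le d_j+d_k$. Hence the scaling theorem of Nagel, Stein and Wainger applies; see \cite[Theorems 1 and 7]{NSW}, and \cite[Section 7]{SS} for the formulation with pull-backs. It is uniform for $z$ in compact sets, and therefore on all of $\cM$ by time translation.

\begin{thm}[\cite{NSW,SS}]\label{nsw}
There is $\eta_0>0$ such that the following holds for all $z\in\cM$ and $r\in(0,1]$, with constants independent of $z$ and $r$. We have $|B_{2r}(z)|\le N|B_r(z)|$. There are indices $j_0<\dots<j_d$ such that
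$$
\Phi(y):=\exp\Big(\sum_{k=0}^dy_kr^{d_{j_k}}Z_{j_k}\Big)z
$$
is a diffeomorphism of $\{|y|<4\eta_0\}$ onto an open subset of $B_r(z)$, with Jacobian comparable to $|B_r(z)|$. The pull-backs $\hat Z_j$ of $r^{d_j}Z_j$ are bounded in every $C^k$, and at each point some $d+1$ of them have a determinant of modulus at least $N^{-1}$.
\end{thm}

We draw some consequences. Only $Z_0$ has a time component. Therefore $j_0=0$ and, if $z=(t_0,x_0)$,
\begin{equation}\label{slice}
\text{the time coordinate of $\Phi(y)$ is } t_0+r^2y_0.
\end{equation}
So the class of coefficients depending only on time is preserved by the scaling.

A curve which starts at $z$ and satisfies \eqref{path} with $\varepsilon r$ in place of $r$, $\varepsilon\le1$, pulls back to a curve of speed at most $N\varepsilon$. Hence there is $\eta\in(0,1)$ such that
\begin{equation}\label{inner}
z_1\in B_{\eta r}(z)\quad\Longrightarrow\quad z_1=\Phi(y)\ \text{ with }\ |y|\le N\rho(z,z_1)/r<\eta_0.
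\end{equation}

By \eqref{time} and compactness, $|B_r(z)|$ is comparable to $r^2$ for $r\ge\eta$. Thus $\cM$ is a doubling metric measure space of infinite measure. Furthermore,
\begin{equation}\label{section}
|\{x:(t,x)\in B_r(z)\}|\le Nr^{-2}|B_r(z)|\qquad\forall\,t,\ z,\ r>0.
\end{equation}
For $r\ge\eta$ this is clear. For smaller radii it follows from \eqref{inner} and doubling, since by \eqref{slice} the Jacobian of $\Phi$ on a slice $y_0=\text{const}$ is $r^{-2}$ times the full Jacobian. By \eqref{time} and \eqref{section}, the mean of a function $h(t)\ge0$ over $B_r(z)$ is at most $N$ times its mean over $(t_0-r^2,t_0+r^2)$. So an $A_p$ weight on $\fR$ is an $A_p$ weight on $\cM$, with a controlled constant.

By \cite{Ch}, $\cM$ carries a filtration of partitions whose cells are comparable to $\rho$-balls. It takes the place of the anisotropic boxes of \cite{KKL}, and the usual stopping time results are available. We state them in terms of balls. Put
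$$
g^\#(z):=\sup_{B\ni z}(|g-(g)_B|)_B,\qquad \bM_\sigma g(z):=\sup_{B\ni z}\av{g}{\sigma,B}.
$$

\begin{thm}\label{tools}
(i) \cite[Chapter III]{CW} Let $T$ be bounded on $L_2(\cM)$ and be given, off the support of its argument, by a kernel $K$ such that
\begin{equation}\label{horm}
\sup_{z_1\ne z_2}\int_{\rho(z,z_1)\ge2\rho(z_1,z_2)}|K(z,z_1)-K(z,z_2)|\,dz<\infty.
\end{equation}
Then $T$ is of weak type $(1,1)$ and bounded on $L_p(\cM)$ for $1<p\le2$. The bounds depend only on $p$, the $L_2$-norm of $T$ and the supremum.

(ii) \cite[Section 2]{DK} If $1<p<\infty$, $w$ is an $A_p$ weight on $\cM$, and $g\in L_p(w)$, then
$$
\|\bM_1g\|_{L_p(w)}\le N\|g\|_{L_p(w)},\qquad \|g\|_{L_p(w)}\le N\|g^\#\|_{L_p(w)},
$$
where $N$ depends only on $p$ and a bound for the $A_p$ constant.

(iii) (Rubio de Francia; see \cite[Theorem 2.5]{DK}) For $p,q\in(1,\infty)$ and $K\ge1$ there is $K_0=K_0(p,q,K)$ with the following property. If two functions on $\fR$ satisfy $\|F\|_{L_p(v)}\le N_0\|G\|_{L_p(v)}$ whenever $[v]_{A_p}\le K_0$, then $\|F\|_{L_q(w)}\le4N_0\|G\|_{L_q(w)}$ whenever $[w]_{A_q}\le K$.
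\end{thm}

\section{Auxiliary results}

In this section and the next, $a=a(t)$ is measurable and satisfies \eqref{ell}. We shall use several times the identity
\begin{equation}\label{comm}
[X_iX_j,P]=[X_i,P]X_j+[X_j,P]X_i+[X_i,[X_j,P]].
\end{equation}

The first lemma is a scale invariant form of hypoellipticity in $x$; compare \cite{Kr14,Br}, where the drift does not enter the brackets. We use Kohn's commutator method \cite{Ko}, with pseudo-differential operators that act only in the space variables and hence commute with $a(t)$.

\begin{lemma}\label{interior}
Let $\cE=\pm Y-a^{ij}(t)X_iX_j+b^iX_i+c$, where the matrices $b^i$, $c$ are measurable and their $x$-derivatives of every order $k\ge0$ are bounded. Let $r\le1$, and let $u\in\cC$ satisfy $\cE u=0$ a.e.\ in $B=B_r(z)$. Then for every word $\alpha$ and every $z_1\in\eta B$,
$$
|X^\alpha u(z_1)|\le Nr^{-|\alpha|}\av{u}{2,B},\qquad
|X^\alpha u(z_1)-X^\alpha u(z)|\le N\frac{\rho(z,z_1)}{r}\,r^{-|\alpha|}\av{u}{2,B}.
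$$
Here $N$ depends only on $\alpha$ and the bounds for $b^i$ and $c$.
\end{lemma}

\begin{proof}
{\bf Part 1}. Multiply the equation by $r^2$ and pull it back by $\Phi$. By \eqref{slice} we get an equation of the same form, in which $y_0$ is the time variable and the $\hat Z_j$ replace the $Z_j$. We return to the letters $t,x,Y,X_i,Z_j$. All fields are now uniformly smooth in $(t,x)$, and $Z_1,\dots,Z_n$ span $\fR^d$ uniformly. The new $b^i,c$ have uniformly bounded $x$-derivatives. We cut off $X_0,\dots,X_m,b^i,c$ outside the ball of radius $3\eta_0$ and regard them as given on $\fR^{d+1}$.

By \eqref{inner} and the bound on the Jacobian, it suffices to show that every $x$-derivative of $u$ has a Lipschitz norm on the ball of radius $\eta_0$ which is bounded by $N$ times the $L_2$-norm of $u$ on the ball of radius $4\eta_0$.

Let $\Lambda=(1-\Delta_x)^{1/2}$ and $\|v\|_\mu=\|\Lambda^\mu v\|_{L_2(\fR^{d+1})}$. Let $\Psi^\sigma$ be the class of pseudo-differential operators in $x$ whose symbols are bounded in $S^\sigma_{1,0}$ uniformly in $t$. Fix $\mu\ge0$ and $v\in\cC$ supported in the ball of radius $2\eta_0$, and set
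$$
I=I_\mu(v):=\|\cE v\|_\mu+\|Xv\|_\mu+\|v\|_\mu.
$$
Let $P\in\Psi^\sigma$ be scalar, real and smooth in $t$. By \eqref{comm}, $[\cE,P]=P^iX_i+P^0$ with $P^i,P^0\in\Psi^\sigma$. Hence $\|\cE Pv\|_{\mu-\sigma}+\|Pv\|_{\mu-\sigma}\le NI$. Integration by parts and \eqref{ell} give
\begin{equation}\label{energy}
\|XPv\|_0^2\le N|(\cE Pv,Pv)|+N\|Pv\|_0^2\le NI\,\|Pv\|_{\sigma-\mu}.
\end{equation}

{\bf Part 2}. We claim that for each $Z\in\{Z_1,\dots,Z_n\}$ there is $\varepsilon\in(0,1]$, independent of $\mu$, such that
\begin{equation}\label{kohn}
\|Zv\|_{\mu+\varepsilon-1}\le NI.
\end{equation}
For $Z=X_i$ take $\varepsilon=1$. Assume \eqref{kohn} for $Z$, and let $W=[V,Z]$ with $V\in\{Y,X_1,\dots,X_m\}$. Put
$$
\varepsilon'=\varepsilon/4,\qquad S=\Lambda^{2\mu+2\varepsilon'-2}W,\qquad P=\Lambda^{-\mu}(S^*Z+Z^*S).
$$
Then
$$
\|Wv\|_{\mu+\varepsilon'-1}^2=(VZv-ZVv,Sv)=\big(Zv,(V^*S+SV)v\big)-(\Lambda^\mu Vv,Pv).
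$$
Both $S$ and $V^*S+SV=-[V,S]-(\operatorname{div}V)S$ belong to $\Psi^{2\mu+2\varepsilon'-1}$. So the first term on the right is at most $N\|Zv\|_{\mu+2\varepsilon'-1}\|v\|_\mu\le NI^2$.

Next, $P=P'Z+P''$ with $P',P''\in\Psi^{\mu+2\varepsilon'-1}$. Therefore $\|Pv\|_{2\varepsilon'}\le NI$ by \eqref{kohn}, and \eqref{energy} with $\sigma=\mu+2\varepsilon'$ yields $\|XPv\|_0\le NI$. On the other hand,
$$
\Lambda^\mu Vv=X_ig^i+g^0,\qquad \|g^0\|_0+\dots+\|g^m\|_0\le NI.
$$
This is trivial for $V\ne Y$. For $V=Y$ it follows from $\pm Yv=\cE v+X_i(a^{ij}X_jv)-b^iX_iv-cv$. One more integration by parts gives $|(\Lambda^\mu Vv,Pv)|\le NI^2$. Thus \eqref{kohn} holds for $W$ with $\varepsilon'$, and the claim follows by induction.

{\bf Part 3}. Near the support of $v$, each $\partial_{x^k}$ is a combination of $Z_1,\dots,Z_n$ with uniformly smooth coefficients. Hence $\|v\|_{\mu+\varepsilon}\le NI$ for a fixed $\varepsilon>0$. Using \eqref{energy} with $P=\Lambda^{\mu+\varepsilon/2}$ we obtain
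$$
\|v\|_{\mu+\varepsilon/2}+\|Xv\|_{\mu+\varepsilon/2}\le NI_\mu(v).
$$
Let $\zeta,\zeta_1$ be cutoff functions supported in the ball of radius $2\eta_0$, with $\zeta_1=1$ near the support of $\zeta$. Since $\cE(\zeta u)=[\cE,\zeta]u$ involves only $u$ and $Xu$,
$$
\|\zeta u\|_{\mu+\varepsilon/2}+\|X(\zeta u)\|_{\mu+\varepsilon/2}\le N\big(\|\zeta_1u\|_\mu+\|X(\zeta_1u)\|_\mu\big).
$$
For $\mu=0$ the right side is bounded by the $L_2$-norm of $u$, as one sees by testing the equation with $\zeta_1^2u$. Iteration bounds all $x$-derivatives of $u$ in $L_2$ on the ball of radius $3\eta_0/2$. The equation gives the same for their first derivatives in $t$. By the Sobolev embedding, all $x$-derivatives of $u$ are bounded on the ball of radius $\eta_0$. By the equation again, so are their first derivatives in $t$.
\end{proof}

Now put
$$
A(t):=X_0+a^{ij}(t)X_iX_j-\lambda,\qquad \cL:=\partial_t-A(t),
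$$
and let $\Lambda=(1-\Delta_M)^{1/2}$. By \eqref{comm}, $\Lambda^kA(t)\Lambda^{-k}=A(t)+P^iX_i+P^0$ with $P^i,P^0$ of order zero. Hence \eqref{ell} gives
$$
(\Lambda^kA(t)g,\Lambda^kg)\le(N_k-\lambda)\|\Lambda^kg\|_{L_2(M)}^2,\qquad g\in C^\infty(M),
$$
and the same holds for $A(t)^*$. Galerkin's method, with the eigenfunctions of $\Lambda$, produces for each $g\in C^\infty(M)$ a unique solution $U(t,s)g$ of class $\cC$ to the problem $\cL u=0$ for $t>s$, $u(s)=g$. The norm of $U(t,s)$ on $H^k(M)$ is at most $e^{(N_k-\lambda)(t-s)}$. We choose $\lambda_1$ so that
\begin{equation}\label{decay}
\|U(t,s)\|_{H^k\to H^k}\le e^{-(t-s)}\qquad\text{for }k\in\{0,d+3\},\quad\lambda\ge\lambda_1.
\end{equation}
Until the end of Section 5, $\lambda\ge\lambda_1$ is fixed and constants may depend on it.

The backward problem for $\cL^*$ is solved in the same way. Its solution is $s\mapsto U(t,s)^*g$, because the pairing of a forward and a backward solution is constant. Pairing it with an arbitrary $h\in\cC$ gives Duhamel's formula
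\begin{equation}\label{duhamel}
h(t)=U(t,s)h(s)+\int_s^tU(t,\tau)\cL h(\tau)\,d\tau.
\end{equation}
The solution operator
$$
\cR f(t)=\int_{-\infty}^tU(t,s)f(s)\,ds
$$
is bounded on $L_2(\cM)$. For $f\in C_0^\infty(\cM)$, the functions $\cR f$ and $\cR^*f$ belong to $\cC$, and $\cL\cR f=\cL^*\cR^*f=f$. Lemma \ref{interior} applies to both $\cL$ and $\cL^*$.

\begin{lemma}\label{smoothing}
For all words $\alpha,\beta$ and all $t>s$,
$$
\|X^\alpha U(t,s)(X^\beta)^*\|_{L_2(M)\to L_2(M)}\le N(\alpha,\beta)\,\big(1\wedge(t-s)\big)^{-(|\alpha|+|\beta|)/2}e^{-(t-s)}.
$$
\end{lemma}

\begin{proof}
Let $g\in C^\infty(M)$, $u=U(\cdot,s)g$, and $r^2=1\wedge(t-s)$. By \eqref{time}, $\cL u=0$ in $B_r(t,x)$. So Lemma \ref{interior} gives
$$
|X^\alpha u(t,x)|^2\le Nr^{-2|\alpha|}(|u|^2)_{B_r(t,x)}.
$$
Integrate in $x$. By Fubini's theorem, doubling, \eqref{section} and \eqref{decay},
$$
\|X^\alpha u(t)\|_{L_2}^2\le Nr^{-2|\alpha|-2}\int_{t-r^2}^{t+r^2}\|u(\tau)\|_{L_2}^2\,d\tau\le Nr^{-2|\alpha|}e^{-2(t-s)}\|g\|_{L_2}^2.
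$$
The same argument applies to $X^\beta U(t,s)^*$. It remains to write, with $\tau=(t+s)/2$,
$$
X^\alpha U(t,s)(X^\beta)^*=X^\alpha U(t,\tau)\,\big(X^\beta U(\tau,s)^*\big)^*.
$$
\end{proof}

\section{Proof of Theorem \ref{thm 1}}

{\bf Part 1}. We prove that $\cG$ is bounded on $L_2(\cM)$. In this part $\|\cdot\|$ is the norm of $L_2(\cM)$ or the corresponding operator norm. Fix $i,j$ and let $\cD=X_iX_j$. Choose a nonnegative $\varphi\in C_0^\infty((1/4,4))$ with $\sum_{l\in\mathbb Z}\varphi(4^l\tau)=1$ for $\tau>0$. For $l\ge0$ put
$$
\cR_lf(t):=\int\varphi\big(4^l(t-s)\big)U(t,s)f(s)\,ds,\qquad T_l:=\cD\cR_l.
$$
If $f\in C_0^\infty(\cM)$, then $\sum_{l\ge0}T_lf$ converges by \eqref{decay}. Its difference with $\cD\cR f$ involves only $t-s\ge1$, and has norm at most $N\|f\|$ by Lemma \ref{smoothing}. By the Cotlar--Stein lemma \cite[Chapter VII]{St}, it is enough to prove
\begin{equation}\label{cotlar}
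\|T_l^*T_k\|+\|T_lT_k^*\|\le N2^{k-l},\qquad 0\le k\le l.
\end{equation}

Lemma \ref{smoothing} and Young's inequality in time give
\begin{equation}\label{pieces}
\|X^\alpha\cR_l(X^\beta)^*\|\le N2^{l(|\alpha|+|\beta|-2)},
\end{equation}
and the same is true with $\varphi'$ in place of $\varphi$. The operator $\cD^*\cD$ is a combination, with smooth coefficients, of the $X^\alpha$ with $|\alpha|\le4$. Hence
$$
\|T_l^*T_k\|\le\|\cR_l\|\,\|\cD^*\cD\cR_k\|\le N4^{k-l}.
$$

For the other product, take $g\in C_0^\infty(\cM)$ with $\|g\|=1$ and set
$$
h(s):=T_k^*g(s)=\int\varphi\big(4^k(t-s)\big)U(t,s)^*\cD^*g(t)\,dt.
$$
This function belongs to $\cC$ and has compact support. By \eqref{pieces},
\begin{equation}\label{h}
\|X^\beta h\|\le N2^{k|\beta|}.
\end{equation}
Since $U(t,s)^*\cD^*g(t)$ solves the backward equation in $s$,
$$
\cL^*h(s)=4^k\int\varphi'\big(4^k(t-s)\big)U(t,s)^*\cD^*g(t)\,dt,
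$$
and so $\|\cL^*h\|\le N4^k$. The operator $Y+Y^*$ is multiplication by a bounded function. Therefore $\cL+\cL^*$ is a combination, with bounded coefficients, of the $X^\beta$ with $|\beta|\le2$. Together with \eqref{h}, this shows that
\begin{equation}\label{Lh}
\|\cL h\|\le N4^k.
\end{equation}

Thus, on the shorter time scale $4^{-l}$, the function $h$ is almost a solution of the forward equation, and $\cR_l$ acts on it almost as a scalar. To be precise, let
$$
v:=\cR_lh-c_04^{-l}h,\qquad c_0=\int\varphi.
$$
By \eqref{duhamel},
$$
v(t)=-\int\varphi\big(4^l(t-s)\big)\int_s^tU(t,\tau)\cL h(\tau)\,d\tau\,ds.
$$
So \eqref{decay} and \eqref{Lh} give $\|v\|\le N4^{-2l}\|\cL h\|\le N4^{k-2l}$. By \eqref{pieces} and \eqref{h},
$$
\|\cD^*\cD v\|\le N4^l+N4^{2k-l}\le N4^l.
$$
Consequently $\|\cD v\|^2=(v,\cD^*\cD v)\le N4^{k-l}$, and
$$
\|T_lT_k^*g\|\le\|\cD v\|+c_04^{-l}\|\cD h\|\le N2^{k-l}.
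$$
This proves \eqref{cotlar}.

{\bf Part 2}. We show that $\cG$ has a kernel $K$ off the diagonal such that, with $\rho=\rho(z,z')$,
\begin{equation}\label{size}
|K(z,z')|\le N\frac{1\wedge\rho}{\rho\,|B_\rho(z)|},
\end{equation}
and, whenever $\rho(z,z_1)\le\rho/2$,
\begin{equation}\label{reg}
|K(z,z')-K(z_1,z')|+|K(z',z)-K(z',z_1)|\le N\frac{\rho(z,z_1)}{\rho\,|B_\rho(z)|}.
\end{equation}
Passing from rescaled interior estimates to kernel bounds is a familiar device for smooth operators; see, for instance, \cite{JS}.

Let $z=(t,x)\ne z'=(s,x')$ and $r=1\wedge(\rho/2)$. The balls $B=B_r(z)$ and $B'=B_r(z')$ are disjoint and have comparable measures. Put
$$
\omega:=\frac{e^{-|t-s|}}{r|B|}\le\frac{N}{\rho\,|B_\rho(z)|}.
$$
The inequality follows from doubling if $\rho\le2$ and from \eqref{time} if $\rho>2$. The time projections of $B$ and $B'$ have length at most $2r^2$, so \eqref{decay} gives
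$$
\|1_B\cR1_{B'}\|_{L_2\to L_2}\le Nr^2e^{-|t-s|}.
$$

Let $\tau\le\eta r$. If $g\in C_0^\infty(B)$, then $\cL^*\cR^*g=0$ in $B'$. By Lemma \ref{interior},
$$
|\cR^*g|\le Nr^2e^{-|t-s|}|B|^{-1/2}\|g\|_{L_2}\quad\text{on }B_\tau(z'),
$$
and the oscillation of $\cR^*g$ on $B_\tau(z')$ obeys the same bound with an extra factor $\tau/r$. By duality, for $f\in C_0^\infty(B_\tau(z'))$,
$$
\av{\cR f}{2,B}\le Nr^3\omega\|f\|_{L_1},
$$
again with an extra factor $\tau/r$ if $\int f=0$. Since $\cL\cR f=0$ in $B$, a second application of Lemma \ref{interior} gives
\begin{align*}
|\cG f(z)|&\le Nr\omega\|f\|_{L_1},\\
|\cG f(z)|&\le N\tau\omega\|f\|_{L_1}&&\text{if }\textstyle\int f=0,\\
|\cG f(z)-\cG f(z_1)|&\le N\rho(z,z_1)\,\omega\|f\|_{L_1}&&\text{if }z_1\in\eta B.
\end{align*}
By the first line, $f\mapsto\cG f(z)$ is represented away from $z$ by a locally bounded function $K(z,\cdot)$. By the second, the essential oscillation of $K(z,\cdot)$ on $B_\tau(z')$ is at most $N\tau\omega$. So we may take $K(z,\cdot)$ continuous, and \eqref{size} holds. The second and third lines give \eqref{reg} for $\rho(z,z_1)<\eta r$. For $\eta r\le\rho(z,z_1)\le\rho/2$, it follows from \eqref{size} and doubling.

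{\bf Part 3}. Summing \eqref{reg} over dyadic annuli, we see that the kernels of $\cG$ and $\cG^*$ satisfy \eqref{horm}. Theorem \ref{tools} (i) gives the weak type estimate and the case $p\le2$, for both operators. The case $p>2$ follows by duality. \qed

\medskip

We record what is needed for variable coefficients.

\begin{lemma}\label{osc}
Let $1<\sigma\le p<\infty$ and let $u\in C_0^\infty(\cM)$. Let $h\in L_p(\cM)$ depend only on $t$. Then for every ball $B$,
\begin{equation}\label{osc est}
(|X^2u-(X^2u)_B|)_B\le N(\sigma,\lambda)\sum_{k\ge1}2^{-k}\av{\cL u-h}{\sigma,2^kB}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity, $\cG f=X^2\cR f$ in the sense of distributions for all $f\in L_2(\cM)$. Since $u=\cR\cL u$ by \eqref{duhamel}, we have $X^2u=\cG\cL u$. The operators $U(t,s)$ map constants to constants. Hence $\cG h=0$, first for $h\in C_0^\infty(\fR)$ and then by density. Thus $X^2u=\cG f$ with $f=\cL u-h$.

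By Theorem \ref{thm 1}, $(|\cG(f1_{2B})|)_B\le N\av{f}{\sigma,2B}$. By \eqref{reg}, the oscillation of $\cG(f1_{\cM\setminus2B})$ on $B$ is at most $N\sum_{k\ge2}2^{-k}(|f|)_{2^kB}$.
\end{proof}

\section{Proofs of Theorems \ref{thm 2} and \ref{thm 3} and Corollary \ref{cor}}

From now on $a=a(t,x)$ and $L:=Y-a^{ij}X_iX_j$. We perturb by means of sharp functions as in \cite{Kr07}, and we reach mixed norms through weights in time as in \cite{DK,GV}.

\begin{lemma}\label{dense}
If $p,q\in(1,\infty)$ and $w\in A_q$, then $C_0^\infty(\cM)$ is dense in $\bW_{q,p,w}$.
\end{lemma}

\begin{proof}
Let $J_\varepsilon$ be Friedrichs mollifiers on $M$. They form a bounded family of pseudo-differential operators of order zero, and so do their single and double commutators with smooth vector fields. These commutators are therefore uniformly bounded on $L_p(M)$. They tend to zero on smooth functions, hence strongly on $L_p(M)$. By \eqref{comm}, the identity $[Y,J_\varepsilon]=-[X_0,J_\varepsilon]$, and dominated convergence, $J_\varepsilon u\to u$ in $\bW_{q,p,w}$.

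All $x$-derivatives of $J_\varepsilon u$ and of $\partial_tJ_\varepsilon u=J_\varepsilon Yu+J_\varepsilon X_0u$ belong to $L_{q,w}(\fR,L_p)$. It remains to cut off and mollify in $t$, which is legitimate for $A_q$ weights.
\end{proof}

\begin{lemma}[a priori estimate]\label{apriori}
Let $p\in(1,\infty)$ and $[w]_{A_p}\le K_0$. There is $\delta=\delta(p,K_0)>0$ such that, under Assumption \ref{as V} $(\delta)$, estimate \eqref{main} holds with $q=p$ and $f=Lu+\lambda u$ for all $u\in C_0^\infty(\cM)$ and $\lambda\ge\lambda_0$. Here $\lambda_0$ and $N$ depend only on $p,K_0,R_0$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|=\|\cdot\|_{p,p,w}$. By the self-improvement of the $A_p$ condition, there is $\sigma=\sigma(p,K_0)>1$ such that $\sigma^2<p$ and $[w]_{A_{p/\sigma^2}}\le N(p,K_0)$. By Section 3, $\bM_\sigma$ and $\bM_{\sigma^2}$ are bounded in the norm $\|\cdot\|$.

{\bf Part 1}. Suppose that $u$ is supported in a ball $B_0$ of radius $R_0$. Fix an integer $k_0\ge1$. Given a ball $B$, take $\bar a$ from Assumption \ref{as V} for the ball $2^{k_0}B$ if its radius is at most $R_0$, and for $B_0$ otherwise. In the second case, either $2^{k_0}B$ misses $B_0$ or $|B_0|\le N|2^{k_0}B|$. So in both cases
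$$
(|a-\bar a|1_{B_0})_{2^kB}\le N(k_0)\delta,\qquad 1\le k\le k_0.
$$
Apply Lemma \ref{osc} with $h=0$ to the operator $\cL$ with coefficients $\bar a$ and parameter $\lambda_1$. We have
$$
\cL u=Lu+\lambda_1u+(a^{ij}-\bar a^{ij})X_iX_ju.
$$
For the last term we use H\"older's inequality when $k\le k_0$ and the bound $|a-\bar a|\le N$ when $k>k_0$. Taking the supremum over balls containing a given point, we get
$$
(X^2u)^\#\le N\bM_\sigma(Lu+\lambda_1u)+\big(N2^{-k_0}+N(k_0)\delta^{(\sigma-1)/\sigma^2}\big)\bM_{\sigma^2}(X^2u).
$$
Now use Theorem \ref{tools} (ii), and choose first $k_0$ large and then $\delta$ small. This gives $\|X^2u\|\le N(\|Lu\|+\|u\|)$.

{\bf Part 2}. Take a smooth partition of unity on $\cM$, invariant under integer time translations and finite modulo them, whose members are supported in balls of radius $R_0$. Apply Part 1 to each piece of $u$ and add the $p$th powers. Since $Yu=Lu+a^{ij}X_iX_ju$, we obtain for every $u\in C_0^\infty(\cM)$
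\begin{equation}\label{no lambda}
\|Yu\|+\|X^2u\|\le N\big(\|Lu\|+\|Xu\|+\|u\|\big).
\end{equation}

{\bf Part 3}. We use Agmon's device of an extra variable. On $M\times(\fR/2\pi\mathbb Z)$ add the field $X_{m+1}=\partial_y$ and consider $L-\partial_y^2$. The new balls are products of the old ones with arcs, so Assumptions \ref{as H} and \ref{as V} $(\delta)$ persist. We take for $\delta$ the value given by Part 1 for this larger system.

Apply \eqref{no lambda} to $u(t,x)\cos ky$, where $k=\lfloor\sqrt\lambda\rfloor\ge1$. The $L_p$-norms of $\cos ky$ and $\sin ky$ are equal and independent of $k$. Hence
$$
\|Yu\|+\|X^2u\|+k\|Xu\|+k^2\|u\|\le N\big(\|Lu+k^2u\|+\|Xu\|+k\|u\|\big).
$$
Since $0\le\lambda-k^2\le3k$, this implies \eqref{main} when $\lambda$ is large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm 2}]
Take $K_0$ from Theorem \ref{tools} (iii), and then $\delta$ and $\lambda_0\ge\lambda_1$ from Lemma \ref{apriori}. For $u\in C_0^\infty(\cM)$ apply Theorem \ref{tools} (iii) to
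$$
F(t)=\|Yu(t)\|_{L_p}+\|X^2u(t)\|_{L_p}+\sqrt\lambda\|Xu(t)\|_{L_p}+\lambda\|u(t)\|_{L_p}
$$
and $G(t)=\|(Lu+\lambda u)(t)\|_{L_p}$. This gives \eqref{main}. By Lemma \ref{dense} it extends to all $u\in\bW_{q,p,w}$, and uniqueness follows.

Let $a_0$ be the coefficients for which $a_0^{ij}X_iX_j=\sum X_i^2$. The coefficients $\tau a+(1-\tau)a_0$, $0\le\tau\le1$, satisfy Assumption \ref{as V} with the same constants. By the method of continuity, it suffices to prove existence for $a_0$. If $f\in C_0^\infty(\cM)$, then $\cR f$ vanishes for large negative $t$ and, by \eqref{decay}, decays exponentially in $C^2(M)$ as $t\to\infty$. Since $\int_{-T}^Tw\,dt$ grows at most polynomially, $\cR f\in\bW_{q,p,w}$. So the range of $L+\lambda$ is dense, and by \eqref{main} it is closed.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm 3}]
Let $B=B_r(z)$ with $z=(t_0,x_0)$, and let $\gamma(t)=\exp((t-t_0)Y)z$. The point $\gamma(t)$ has time coordinate $t$, and $\rho(z,\gamma(t))\le|t-t_0|^{1/2}$. Hence $\rho((t,x),\gamma(t))\le2R$ for $(t,x)\in B_R(z)$. With $\bar a(t):=a(\gamma(t))$ we get
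\begin{equation}\label{frozen}
|a-\bar a|\le[a]'_\theta(2R)^\theta\quad\text{on }B_R(z),\qquad R>0.
\end{equation}
This proves the first assertion.

Put $F=[f]'_\theta+\|f\|_{L_p(\cM)}$ and $h(t)=f(\gamma(t))1_{|t-t_0|\le1}$. Since $|h(t)|\le N(\|f(t)\|_{L_p}+[f]'_\theta)$, we have $\|h\|_{L_p(\cM)}\le NF$. Also
$$
\av{f-h}{2,B_R(z)}\le NFR^\theta,\qquad R>0.
$$
For $R\le1$ this follows in the same way as \eqref{frozen}, and for $R>1$ from H\"older's inequality.

By Lemma \ref{dense}, estimate \eqref{osc est} extends to $u\in\bW_{p,p,1}$. We use it with $\sigma=2$ and the coefficients $\bar a$, for which $\cL u=f+(a^{ij}-\bar a^{ij})X_iX_ju$. As $\sum_k2^{-k(1-\theta)}<\infty$,
\begin{equation}\label{camp}
(|X^2u-(X^2u)_B|)_B\le Nr^\theta\Big(F+\sup_{k\ge1}\av{X^2u}{2,2^kB}\Big).
\end{equation}
For $r\le1$ the supremum is at most $|B|^{-1/p}\|X^2u\|_{L_p(\cM)}\le Nr^{-\nu/p}F$ by Theorem \ref{thm 2}. Since $\theta>\nu/p$, we can sum \eqref{camp} over $r=1,\frac12,\frac14,\dots$ at a Lebesgue point $z$. This gives $|X^2u|\le NF$ a.e.

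Returning to \eqref{camp}, we find that the mean oscillation of $X^2u$ on any ball of radius $r$ is at most $NFr^\theta$. The same summation now gives $|X^2u(z)-(X^2u)_{B_r(z)}|\le NFr^\theta$ at Lebesgue points. If $r=\rho(z,z')$, the means over $B_r(z)$ and $B_r(z')$ both differ from the mean over $B_{2r}(z)$ by at most $NFr^\theta$. Hence $X^2u$ has a version with $[X^2u]_\theta\le NF$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
(i) Choose $\chi_1,\chi_2,\chi_3\in C_0^\infty(O)$ with values in $[0,1]$ such that $\chi_1=1$ near $\bar\Omega$ and $\chi_{k+1}=1$ near the support of $\chi_k$. Place the support of $\chi_3$ in a large torus $M$. On $M$ take the drift $\chi_3X_0$ and the diffusion fields
$$
\chi_3X_1,\dots,\chi_3X_m,\quad(1-\chi_2)\partial_{x^1},\dots,(1-\chi_2)\partial_{x^d}.
$$
They satisfy Assumption \ref{as H}. Use the coefficients $\chi_1a+(1-\chi_1)a_0$ for the first $m$ fields, and add the squares of the others.

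Small balls which meet $\fR\times\operatorname{supp}\chi_1$ are the same for the old and the new system, and $\chi_1$ is almost constant on them. On the other small balls the new coefficients are constant. So the new system satisfies Assumption \ref{as V} $(2\delta)$ with a smaller $R_0$. The two equations agree on $\fR\times\Omega$, and Theorem \ref{thm 2} applies.

(ii) Let first $q=p$. Fix $\zeta\in C_0^\infty(\fR^{d+1})$, $\zeta\ne0$, and put $\zeta_g(z)=\zeta(g^{-1}z)$. Left translations preserve $\rho$ and the measure, and they shift $t$. Hence they preserve Assumption \ref{as V} and $[w]_{A_p}$. By (i), estimate \eqref{main} holds for $\zeta_gu$, uniformly in $g$.

Raise it to the power $p$ and integrate in $g$. For any $\psi\in C_0^\infty(\fR^{d+1})$, the integral $\int|\psi(g^{-1}z)|^p\,dg$ is finite and independent of $z$. So we obtain \eqref{main} for $u$ with the additional term $N(\|Xu\|_{p,p,w}+\sqrt\lambda\|u\|_{p,p,w})$ on the right. It is absorbed for large $\lambda$. Theorem \ref{tools} (iii) then gives the case $q\ne p$.

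(iii) Let $\lambda>0$. For large $r$, the function $u(r^2t,\Theta_rx)$ is supported in $\fR\times\{|x|<1\}$, and $r^2\lambda$ exceeds the threshold in (i). Apply (i) to this function with the coefficients $a(r^2t)$, the weight $w(r^2t)$ and the parameter $r^2\lambda$, and change variables back. The case $\lambda=0$ follows by letting $\lambda\downarrow0$.
\end{proof}

\end{document}
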